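# Locating the Yolk in Spatial Voting Games of Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The centre of the yolk stands in for the equilibrium that majority voting usually lacks. Known algorithms for the yolk of $n$ voters take time exponential in the dimension $d$, while the coordinate-wise median is only guaranteed to be within $\sqrt d$ yolk radii of the centre. We give a deterministic $O(n^2d+nd^2)$ time algorithm that gets within $O((d\log n)^{1/4})$ radii, for every electorate. Under a supermajority rule with margin $\eta$, we get within $O(\sqrt{\log(1/\eta)/\eta})$ radii in polynomial time, regardless of the dimension. We prove that both exponents are optimal in the low-degree polynomial model.

## 1 Introduction

Spatial voting theory asks where majority rule leads when policies are points in a space of issues. In the model of Black [3] and Downs [6], each voter has an ideal point in $\mathbb R^d$ and supports the nearer of two proposals.

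With one issue, the median voter cannot be defeated. With two or more, an undefeated policy exists only under strong symmetry conditions [16]. McKelvey [14] proposed the *yolk* as a substitute: the smallest ball that meets every median hyperplane. He showed that the uncovered set, which contains the outcomes of several voting procedures, lies within four yolk radii of the yolk centre.

This leads to the question of how quickly the yolk can be found. Tovey [17] gave a polynomial time algorithm for each fixed dimension. Gudmundsson and Wong [7] gave near-linear time algorithms in the plane, and asked for higher-dimensional algorithms that avoid listing all median hyperplanes. The best known bound is due to Chan, Har-Peled and Jones [4], who compute the yolk in $O(n^{d-1}+n\log n)$ expected time. They record no approximation algorithm for $d\ge3$.

These running times are exponential in the number of issues, and for the radius there is a good reason. Bartholdi, Narasimhan and Tovey [2] showed that it is NP-hard to decide whether a given policy can be defeated by a majority. For odd $n$, an undefeated policy exists exactly when the yolk radius is zero, and it is then the coordinate-wise median. So the radius cannot be approximated within any factor in polynomial time, unless $\mathrm P=\mathrm{NP}$.

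The centre behaves differently. The coordinate-wise median is always within $\sqrt d$ yolk radii of it, even though the radius is unknown. We know of no earlier polynomial time algorithm that improves this by a power of $d$.

The closest work is in robust statistics, where one also seeks a point near the median in every direction. Efficient algorithms there assume that a large majority of the points is near the centre in each direction [8, 9], or that the points come from a special distribution [15]. An electorate need satisfy neither condition. For a different problem, the $2\to4$ norm, Hopkins and Tiegel [10] recently halved a baseline exponent, from $1/4$ to $1/8$.

### 1.1 Problem Statement

Let $V$ be a multiset of $n\ge2$ voters in $\mathbb R^d$, with the Euclidean norm $|\cdot|$. A hyperplane is a *median hyperplane* if each of its open sides contains at most $n/2$ voters. We treat simple majority and supermajority rules together. Supermajority yolks were studied by Koehler [12].

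**Definition 1.** Let $0\le\eta\le1/2$. The closed ball $B(c,r)$ has *margin* $\eta$ if

- it meets every median hyperplane, and
- every open halfspace disjoint from it contains at most $(1/2-\eta)n$ voters.

An *$\eta$-yolk* is a smallest ball with margin $\eta$. A point $x$ is an *$\alpha$-centre* if $|x-c|\le\alpha r$ for such a smallest ball $B(c,r)$.

For $\eta=0$ the first condition implies the second, so the $0$-yolk is the usual yolk. For $\eta>0$ the second implies the first.

Our problem is to find an $\alpha$-centre with $\alpha$ small. The smallest ball of margin $\eta$ around an $\alpha$-centre is an $(\alpha+1)$-approximation of the $\eta$-yolk. We work in the real RAM with square roots, and we do not assume general position.

### 1.2 Our Contributions and Results

Our main contribution is a deterministic $O(n^2d+nd^2)$ time algorithm that finds an $O((d\log n)^{1/4})$-centre of the yolk. Its factor is also $O(d^{1/3})$ for every $n$. With $n^{O(k)}d^2$ time, the factor drops to $O(1+(d\log n/k)^{1/4})$.

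Our second contribution is a polynomial time algorithm that finds an $O(\sqrt{\log(1/\eta)/\eta})$-centre of the $\eta$-yolk for $\eta>0$.

Our third is a lower bound that matches the exponents of $d$, $k$ and $\eta$. It is unconditional, but it applies only to low-degree polynomial tests.

A random direction sees about a $1/\sqrt d$ fraction of the vector from a candidate $x$ to the yolk centre. The main algorithm rests on the fact that one of the following directions sees much more whenever $x$ is far from the yolk.

**Definition 2.** The *probe directions* at $x$ are:

- the unit vectors $(v-x)/|v-x|$, for voters $v\ne x$;
- the direction of their sum, if that sum is nonzero.

In Section 2, we present a projection algorithm that relies on one of two subroutines for choosing directions. In Section 3, we prove a counting tool, which we use in Sections 4 and 5 to construct the subroutines. Section 6 derives the claimed results, and Section 7 proves the lower bound.

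## 2 Projection Algorithm

For a unit vector $u$, let $m(u)$ be the $\lceil n/2\rceil$-th smallest of the numbers $\langle u,v\rangle$, $v\in V$. Then $H_u=\{y:\langle u,y\rangle=m(u)\}$ is a median hyperplane, so every ball $B(c,r)$ of margin $0$ satisfies

$$|m(u)-\langle u,c\rangle|\le r.\tag{1}$$

**Definition 3.** A nonempty finite set $U$ of unit vectors is an *$A$-guide* at $x$ for $B(c,r)$ if either $|x-c|<Ar$, or some $u\in U$ has $|\langle u,c-x\rangle|\ge4r$.

Neither of the following subroutines is given the ball. In both, $C$ is a sufficiently large absolute constant.

**Subroutine 1.** Given $x$ and an integer $k\ge1$, return a set that is an $A_k$-guide at $x$ for every ball of margin $0$, where

$$A_k=C\left(1+\min\left\{\Big(\frac{d\log n}{k}\Big)^{1/4},\ \Big(\frac{d}{k\log n}\Big)^{1/2}\right\}\right).$$

**Subroutine 2.** Given $x$, return a set that is a $C\sqrt{\log(1/\eta)/\eta}$-guide at $x$ for every $\eta>0$ and every ball of margin $\eta$.

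We postpone their construction and first show how they are used. The iteration is the relaxation method of Agmon, Motzkin and Schoenberg [1].

**Theorem 1.** *Let $B(c,r)$ have margin $0$, and suppose that a subroutine returns an $A$-guide for it at any given point. Then $d$ calls to the subroutine suffice to find $x$ with $|x-c|\le\sqrt{A^2+1}\,r$.*

*Proof.* Start at the coordinate-wise median. By (1), it satisfies $|x-c|^2\le dr^2$. In each of $d$ rounds, obtain a guide $U$ at $x$, choose the $u\in U$ for which $H_u$ is farthest from $x$, and replace $x$ by its orthogonal projection $x'$ onto $H_u$. Only the component along $u$ changes, so (1) gives

$$|x'-c|^2\le|x-c|^2-\langle u,c-x\rangle^2+r^2.$$

Suppose that $|x-c|\ge Ar$. Then some hyperplane of the guide is at distance at least $3r$ from $x$, and hence so is the chosen one. By (1), the chosen direction has $|\langle u,c-x\rangle|\ge2r$. Therefore, in every round,

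$$|x'-c|^2\le\max\{|x-c|^2-3r^2,\ (A^2+1)r^2\}.$$

The bound follows after $d$ rounds. ∎

## 3 Counting Voters in Random Directions

Both subroutines are analysed by counting the voters on the two sides of a random hyperplane through $x$.

Let $B(c,r)$ have margin $\eta\ge0$, and translate so that $x=0$. Write $c=Le$ with $|e|=1$, and assume that $L\ge2r$ and $L>0$. Define

$$F(u)=\sum_{v\in V}\operatorname{sgn}\langle u,v\rangle=\#\{v:\langle u,v\rangle>0\}+\#\{v:\langle u,v\rangle\ge0\}-n.$$

If $s\ge|\langle u,c\rangle|+r|u|$, then at most $n/2$ voters have $\langle u,v\rangle>s$, and likewise for $-u$. Hence

$$|F(u)|\le2\,\#\{v:|\langle u,v\rangle|\le s\}.\tag{2}$$

The set on the right is nonempty, because by (1) it contains a median voter.

If $0<s\le\langle u,c\rangle-r|u|$, then at least $(1/2+\eta)n$ voters have $\langle u,v\rangle\ge s$. Hence

$$F(u)\ge2\eta n+\#\{v:0\le\langle u,v\rangle<s\}.\tag{3}$$

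We now average these inequalities. Let $Z$ be a standard normal variable with density $\phi$, and put $\psi(y)=\mathbb E\operatorname{sgn}(Z+y)$. Then $\psi'=2\phi$ and $\psi'(0)=\sqrt{2/\pi}$.

Let $g$ be a centred Gaussian vector with positive definite covariance $S$. Put $\sigma_v=\sqrt{v^TSv}$ and $\bar v=v/\sigma_v$, with $\bar v=0$ if $v=0$. Define

$$p=\sum_v\bar v,\qquad f(w)=\mathbb E\,F(g+w)=\sum_v\psi(\langle w,\bar v\rangle).$$

For a parameter $R>0$, define

$$t=\frac{4R}{L},\qquad\theta=\Pr\big[|\langle g,c\rangle|+r|g|>R\big],\qquad M=\sum_v\min\{1,R/\sigma_v\}.$$

A voter at the origin contributes $1$ to $M$. Finally, let $N$ be the number of voters with $t|\langle e,\bar v\rangle|>1$.

**Lemma 1.** *With this notation:*

*(i) $M\ge1-\theta$;*

*(ii) $|f(tw)|\le(2+12|w|)M+\theta n$ for every $w\in\mathbb R^d$;*

*(iii) $f(te)\ge(M-N)/20+2\eta n-3\theta n$.*

*Proof.* Call $g$ *good* if $|\langle g,c\rangle|+r|g|\le R$. Since $\phi\le1/2$, for every $w$ and $s>0$ we have

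$$\Pr\big[|\langle g+w,v\rangle|\le s\big]\le\min\{1,s/\sigma_v\}.\tag{4}$$

If $g$ is good, then some voter has $|\langle g,v\rangle|\le R$. Summing (4) over the voters proves (i).

If $g$ is good and $u=g+tw$, then

$$|\langle u,c\rangle|+r|u|\le R+t|w|(L+r)\le(1+6|w|)R.$$

Apply (2) and (4) with $s=(1+6|w|)R$, and use $|F|\le n$ when $g$ is not good. This proves (ii).

If $g$ is good and $u=g+te$, then $\langle u,c\rangle-r|u|\ge t(L-r)-R\ge R$, so (3) holds with $s=R$. When $g$ is not good, (3) fails by at most $3n$. A voter with $t|\langle e,\bar v\rangle|\le1$ satisfies

$$\Pr[0\le\langle u,v\rangle<R]\ge\phi(2)\min\{1,R/\sigma_v\},$$

and $\phi(2)>1/20$. Taking expectations proves (iii). ∎

## 4 Subroutine 1

We would like to deduce from Lemma 1(iii) that $\nabla f(0)=\sqrt{2/\pi}\,p$ points towards $c$. Under simple majority, $M$ may be of constant size although $f$ has $n$ terms, so linearising each term separately loses too much. Instead we linearise the whole sum, using the growth bound (ii). The argument is a variant of Bernstein's inequality for band-limited functions.

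Throughout this section, $\lambda=\sqrt{2\ln(300n^2)}$.

**Lemma 2.** *There is an absolute constant $\kappa\in(0,1]$ with the following property. Let $h(y)=\sum_{i=1}^n\psi(b_iy)$, where $|b_i|\le\kappa/\lambda$. Suppose that $M\ge1/2$ and $|h(y)|\le(3+12|y|)M$ for all real $y$. Then $|h(1)-h'(0)|\le M/80$.*

*Proof.* Fix an even Schwartz function $K$ whose Fourier transform $\hat K(\xi)=\int K(y)\cos(\xi y)\,dy$ takes values in $[0,1]$ and equals $1$ on $[-1,1]$. Put $K_\kappa(y)=\kappa K(\kappa y)$.

Since $\psi'(y)=\sqrt{2/\pi}\,\mathbb E\cos(Zy)$, we have

$$h''(y)=-\sqrt{2/\pi}\,\sum_ib_i^2\,\mathbb E\big[Z\sin(Zb_iy)\big].$$

Convolution with $K_\kappa$ multiplies $\sin(Zb_iy)$ by $\hat K(Zb_i/\kappa)$, which equals $1$ when $|Z|\le\lambda$. Thus, at every point,

$$|h''-K_\kappa*h''|\le n\kappa^2\,\mathbb E\big[|Z|\mathbf 1_{|Z|>\lambda}\big]\le n\kappa^2e^{-\lambda^2/2}\le\kappa M.$$

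For $|y|\le1$, two integrations by parts and the growth bound give

$$|(K_\kappa*h'')(y)|=\kappa^2\left|\int K''(s)\,h(y-s/\kappa)\,ds\right|\le\kappa M\int|K''(s)|(15+12|s|)\,ds.$$

The last integral is an absolute constant. For small enough $\kappa$, we get $|h''|\le M/40$ on $[0,1]$. Since $h(0)=0$, Taylor's theorem completes the proof. ∎

We can now prove the property of probe directions announced in the introduction.

**Lemma 3.** *There is an absolute constant $\kappa_1>0$ with the following property. Let $B(c,r)$ have margin $0$, and let $x\ne c$ satisfy $L=|c-x|\ge2r$. Then some probe direction $u$ at $x$ has*

$$|\langle u,c-x\rangle|\ge\frac{\kappa_1L^2}{r\lambda\sqrt d+L\lambda^2}.$$

*Proof.* Use the notation of Section 3, with $S=I$ and $R=r\sqrt d+2L\lambda$. The probe directions are the nonzero vectors $\bar v$ and the direction of $p$. By Gaussian concentration,

$$\Pr[|\langle g,e\rangle|>\lambda]\le2e^{-\lambda^2/2},\qquad\Pr[|g|>\sqrt d+\lambda]\le e^{-\lambda^2/2}.$$

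Hence $\theta\le1/(100n^2)$, and $M\ge0.99$ by Lemma 1(i).

If some voter has $t|\langle e,\bar v\rangle|>\kappa/\lambda$, then $|\langle\bar v,c\rangle|>\kappa L^2/(4R\lambda)$ and we are done. So assume that no voter does. We bound $\langle p,e\rangle$ from below, and then $|p|$ from above.

Put $h(y)=f(yte)$. Since $N=0$, Lemma 1 gives

$$|h(y)|\le(3+12|y|)M,\qquad h(1)\ge M/20-3\theta n\ge M/40.$$

By Lemma 2,

$$\sqrt{2/\pi}\;t\,\langle p,e\rangle=h'(0)\ge M/80.\tag{5}$$

In particular $p\ne0$. Let $u=p/|p|$. Each voter satisfies $\mathbb E[\operatorname{sgn}\langle g,v\rangle\,\langle g,u\rangle]=\sqrt{2/\pi}\,\langle\bar v,u\rangle$. Using (2) when $g$ is good, and the Cauchy–Schwarz inequality otherwise, we get

$$\sqrt{2/\pi}\,|p|=\mathbb E[F(g)\langle g,u\rangle]\le2\sum_v\mathbb E\big[\mathbf 1_{|\langle g,v\rangle|\le R}\,|\langle g,u\rangle|\big]+n\sqrt\theta.$$

For $v\ne0$, write $\langle g,u\rangle=aZ+a'Z'$, where $Z=\langle g,\bar v\rangle$, the variable $Z'$ is an independent standard normal, and $a^2+a'^2=1$. Conditioning on $|Z|\le R/|v|$ does not increase $\mathbb EZ^2$, so the conditional mean of $|\langle g,u\rangle|$ is at most $1$. By (4), the summand is at most $\min\{1,R/|v|\}$. For $v=0$ it is at most $1$. Therefore

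$$\sqrt{2/\pi}\,|p|\le2M+1/10\le3M.\tag{6}$$

Dividing (5) by (6) gives $\langle u,c\rangle\ge L/(240t)=L^2/(960R)$, as required. ∎

To obtain the dependence on $k$, we combine several probe directions into a subspace and search that subspace exhaustively.

Let $W$ be a subspace with a given orthonormal basis of size $j\ge1$, and let $\pi_W$ be the orthogonal projection onto it. The *net* of $W$ consists of the directions of the nonzero integer vectors, in this basis, with $\ell_1$ norm at most $2j$. It has at most $2^j\binom{3j}{j}\le16^j$ members.

For a unit vector $w\in W$, rounding $\sqrt j\,w$ to an integer vector moves it by at most $\sqrt j/2$. The result has $\ell_1$ norm at most $3j/2$ and makes an angle of at most $30^\circ$ with $w$. So for every $y$, some $u$ in the net has

$$\langle u,y\rangle\ge|\pi_Wy|/2.\tag{7}$$

**Lemma 4.** *Subroutine 1 can be implemented in $n^{O(k)}d$ time, including the computation of $m(u)$ for each returned direction.*

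*Proof.* We return the nets of two families of subspaces.

- *Block subspaces.* Let $b=k\lceil\log_{16}n\rceil$. Split the coordinates into $\lceil d/b\rceil$ blocks of size at most $b$, and take the span of each block.
- *Probe subspaces.* Start from $\{0\}$. Given a probe subspace $W$ of dimension less than $k$, project $V$ and $x$ onto $W^\perp$. For each probe direction $u$ of the projected instance, add $W+\mathbb Ru$ to the family.

There are $O((n+1)^k)$ probe subspaces, and each direction in their nets costs $O(nd)$ time. A block of size $j$ has at most $(16n)^k$ directions, each costing $O(nj)$ time. This gives the running time.

Let $B(c,r)$ have margin $0$. We may assume that $r>0$ and $L=|c-x|\ge A_kr\ge16r$. By (7), it suffices to find a listed subspace with $|\pi_W(c-x)|\ge8r$. Suppose that there is none.

Summing over the blocks gives $L<8r(1+\sqrt{d/b})$. For large $C$, this forces the minimum in $A_k$ to be attained by its first term. It also gives $L\le16r\sqrt{d/b}$. Since $\lambda^2=O(\log n)$, we have

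$$L\ge Cr\,(d\log n/k)^{1/4},\qquad L\lambda=O(r\sqrt d),\tag{8}$$

where the implied constant does not depend on $C$.

Now let $W$ be a probe subspace of dimension less than $k$. Every median hyperplane of the projected voters in $W^\perp$ extends to a median hyperplane of $V$, so the projected ball has margin $0$. The projection of $c-x$ onto $W^\perp$ has length between $L/2$ and $L$. By Lemma 3 and (8), some probe direction $u\in W^\perp$ has

$$|\langle u,c-x\rangle|=\Omega\Big(\frac{L^2}{r\lambda\sqrt d}\Big)=\Omega\Big(\frac{C^2r}{\sqrt k}\Big).$$

For large $C$, this is at least $8r/\sqrt k$. Repeating the step $k$ times produces $k$ orthonormal directions with this property. They span a probe subspace with $|\pi_W(c-x)|\ge8r$, a contradiction. ∎

## 5 Subroutine 2

A positive margin leaves enough room to linearise $f$ term by term, provided that $S$ is adapted to the voters. Our choice of $S$ is a trace-normalised relative of Tyler's scatter estimator [18]. We keep the notation of Section 3.

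**Lemma 5.** *In polynomial time, we can compute a positive definite $S$ of trace $1$ such that $\sum_v\langle w,\bar v\rangle^2\le2n$ for every unit vector $w$.*

*Proof.* Start with $S=I/d$. Symmetric Gaussian elimination on $2nI-\sum_v\bar v\bar v^T$ either verifies the condition or finds a unit vector $w$ that violates it. In the latter case, replace $S$ by

$$\frac{S+ww^T/(2n)}{1+1/(2n)}$$

and repeat. The potential $\sum_{v\ne0}\ln(v^TSv/|v|^2)$ is initially at least $-n\ln d$, and it is never positive. Each update raises it by at least

$$\sum_v\ln\Big(1+\frac{\langle w,\bar v\rangle^2}{2n}\Big)-n\ln\Big(1+\frac1{2n}\Big)\ge\ln2-\frac12.$$

So there are $O(n\log d)$ updates. ∎

**Lemma 6.** *Subroutine 2 can be implemented in polynomial time.*

*Proof.* Compute $S$ by Lemma 5, and let $a_1,\dots,a_d$ be the columns of its Cholesky factor. Return the directions of these columns, and the direction of $p$ if $p\ne0$.

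Let $B(c,r)$ have margin $\eta>0$. We may assume that $r>0$ and $L\ge Cr\sqrt{\log(1/\eta)/\eta}$. We have $\sum_i|a_i|^2=1$ and $\sum_i\langle a_i,c\rangle^2=c^TSc$. So if $c^TSc\ge16r^2$, the direction of some column is the one we need.

Otherwise, $\langle g,c\rangle$ has standard deviation less than $4r$. Moreover, $|g|$ has mean at most $1$ and is a $1$-Lipschitz function of a standard Gaussian vector. Taking $R=6r\sqrt{2\ln(30/\eta)}$ therefore gives $\theta\le\eta/10$. For large $C$, we also have $t^2\le\eta/4$.

By Lemma 5, $N\le2t^2n\le\eta n/2$. Since $|\psi(y)-\psi'(0)y|\le y^2$, the same lemma shows that every unit vector $w$ satisfies

$$\big|f(tw)-\sqrt{2/\pi}\;t\,\langle p,w\rangle\big|\le\eta n/2.$$

Combining this with Lemma 1(iii) and Lemma 1(ii), respectively, gives

$$\sqrt{2/\pi}\;t\,\langle p,e\rangle\ge M/20+\eta n,\qquad\sqrt{2/\pi}\;t\,|p|\le14M+\eta n.$$

Hence $p\ne0$ and $\langle p/|p|,c\rangle\ge L/280$, which is at least $4r$ for large $C$. ∎

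## 6 Locating the Yolk under Majority and Supermajority Rules

We now combine the projection algorithm with each subroutine.

**Theorem 2.** *Given $n$ voters in $\mathbb R^d$, a deterministic algorithm finds an $\alpha$-centre of the yolk in $O(n^2d+nd^2)$ time, where*

$$\alpha=O\big(\min\{(d\log n)^{1/4},\ d^{1/3}\}\big).$$

*For any integer $k\ge1$, an $O(1+(d\log n/k)^{1/4})$-centre can be found in $n^{O(k)}d^2$ time.*

*Proof.* Theorem 1 and Lemma 4 give an $O(A_k)$-centre in $n^{O(k)}d^2$ time. This proves the second statement. Applying $\min\{X,Y\}\le X^{2/3}Y^{1/3}$ to the two terms in $A_1$ gives $A_1=O(d^{1/3})$.

It remains to bound the running time for $k=1$. The block directions do not depend on $x$, and they have $O(nd)$ nonzero coordinates in total. We compute their medians, and all inner products between voters, once in $O(n^2d)$ time.

In each round, we compute $\langle x,w\rangle$ for every voter $w$. This gives each value $\langle v-x,w\rangle$ in constant time. With linear time selection, a round takes $O(n^2+nd)$ time, and there are $d$ rounds. ∎

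**Theorem 3.** *Given $n$ voters in $\mathbb R^d$, a deterministic algorithm finds, in time polynomial in $n$ and $d$, a point that is an $O(\sqrt{\log(1/\eta)/\eta})$-centre of the $\eta$-yolk for all $\eta\in(0,1/2]$ simultaneously.*

*Proof.* Combine Theorem 1 with Lemma 6. Neither algorithm uses the value of $\eta$. ∎

## 7 Lower Bound

We show that better exponents would solve a testing problem that low-degree polynomials cannot solve. In this model [13], degree $D$ serves as a proxy for running time $d^{O(D)}$. Such bounds do not cover all algorithms, and the proxy is known to fail for some problems [11].

**Definition 4.** Finding $\alpha$-centres is *hard in degree $D$* if there are distributions $P$ and $Q$ on electorates of $n=d^{O(1)}$ voters, and a number $s$, such that as $d\to\infty$:

- with probability $1-o(1)$, every $\alpha$-centre has norm greater than $s$ under $P$, and less than $s$ under $Q$;
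- uniformly over polynomials $G$ of degree at most $D$ in the $nd$ coordinates,
$$|\mathbb E_PG-\mathbb E_QG|\le o(1)\sqrt{\operatorname{Var}_QG}.$$

We use the hidden-direction method of Diakonikolas, Kane and Stewart [5], including their idea of correcting moments with polynomials. A small group of extreme voters will conceal a shift of everyone else.

**Lemma 7.** *For each odd $J\ge3$ there is $\gamma\in(0,1/100]$ with the following property. Let $T\ge1$, $\varepsilon=\gamma T^{1-J}$ and $\mu=\gamma\varepsilon T$. There is a random variable $Y$ with density*

$$\rho(y)=\phi(y)+q_0(y)\mathbf 1_{|y|\le1}+\frac{\varepsilon}{2T}\big(1+q_1(y/T)\big)\mathbf 1_{|y|\le T}$$

*such that $\mu+Y$ and $Z$ have the same first $J$ moments. Here $q_0$ is even, $q_1$ is odd, and $|q_0|\le1/10$ and $|q_1|\le1$ on $[-1,1]$. In particular, $\rho\ge\phi/2$.*

*Proof.* The map that sends a polynomial $q$ of degree at most $J$ to its moments $\int_{-1}^1y^jq(y)\,dy$, for $0\le j\le J$, is a linear bijection that respects parity. Its inverse has norm $O_J(1)$.

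Put $\Delta_j=\mathbb E(Z-\mu)^j-\mathbb EZ^j=O_J(\mu)$. We need $\int y^j\rho=\mathbb E(Z-\mu)^j$ for $0\le j\le J$, that is,

$$\int_{-1}^1y^jq_1=\frac{2\Delta_j}{\varepsilon T^j}\quad(j\text{ odd}),\qquad\int_{-1}^1y^jq_0=\Delta_j-\frac{\varepsilon T^j}{j+1}\quad(j\text{ even}).$$

Every right-hand side is $O_J(\gamma)$, so a small $\gamma$ gives the bounds on $q_0$ and $q_1$. Since $\phi(1)>1/5$, we get $\rho\ge\phi/2$. The equation for $j=0$ says that $\rho$ has total mass $1$. ∎

**Theorem 4.**

*(a) Fix $0<\delta<1/4$, and let $1\le D\le d^{1-4\delta}$. Finding $\alpha$-centres of the yolk is hard in degree $D$ for $\alpha=(d/D)^{1/4}d^{-\delta}$.*

*(b) There is an absolute constant $\kappa_2>0$ such that, for each sufficiently small fixed $\eta>0$, finding $\kappa_2\eta^{-1/2}$-centres of the $\eta$-yolk is hard in degree $D=d^{1/5}$.*

*Proof.* We first define the distributions, then locate their yolks, and finally bound the polynomial tests.

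For (a), take a fixed odd $J\ge2/\delta$ and $T=\alpha d^{\delta/2}$. For (b), take $J=3$ and $T=\sqrt{\gamma/\eta}$, so that $\varepsilon=\eta$, and put $\alpha=\gamma T/200$. In both cases, $1\le\alpha\le\gamma T/200$ for large $d$. Let $n$ be the least odd integer that is at least $d^{3/2}/\varepsilon^2$. It is polynomial in $d$.

Under $Q$, the voters are independent standard Gaussian vectors. Under $P$, we first draw a uniform unit vector $e$. The voters are then independent copies of $(\mu+Y)e+g^\perp$, where $g^\perp$ is standard Gaussian in $e^\perp$ and independent of $Y$.

*The yolks.* Given $e$, the density of $v-\mu e$ is at least half the standard Gaussian density, and its odd part has $L^1$ norm at most $\varepsilon$. So for every unit vector $u$,

$$\Pr[\langle u,v-\mu e\rangle>20\varepsilon]\le\tfrac12+\varepsilon-\tfrac12\Pr[0<Z\le20\varepsilon]\le\tfrac12-2\varepsilon.$$

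By the Vapnik–Chervonenkis theorem [19], with probability $1-o(1)$, the fraction of voters in every halfspace differs from its probability by $O(\sqrt{d\log n/n})=o(\varepsilon)$. Then $B(\mu e,20\varepsilon)$ has margin $\varepsilon$.

Consequently, any yolk $B(c,r)$ in case (a), or $\eta$-yolk in case (b), has $r\le20\varepsilon$. Both balls meet a median hyperplane orthogonal to $c-\mu e$, so $|c-\mu e|\le40\varepsilon$. Every $\alpha$-centre is therefore within $60\alpha\varepsilon\le0.3\mu$ of $\mu e$. Under $Q$, the same argument places every $\alpha$-centre within $0.3\mu$ of the origin. We take $s=\mu/2$.

*The tests.* Let $h_j(y)=\mathbb E(y+iZ)^j/\sqrt{j!}$ be the orthonormal Hermite polynomials. Expanding the power and using $|\mathbb EZ^l|\le\sqrt{l!}$ gives $|h_j(y)|\le(1+|y|)^j$.

Put $\beta_j=\mathbb E\,h_j(\mu+Y)$. Then $\beta_0=1$ and $\beta_1=\dots=\beta_J=0$. For $j>J$ we have $\varepsilon T^j\ge\gamma$, and the three terms of $\rho$ give

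$$|\beta_j|\le\frac{\mu^j}{\sqrt{j!}}+3^j+\varepsilon(T+2)^j\le\frac{3\varepsilon(3T)^j}{\gamma}.$$

Given $e$, the likelihood ratio of one voter is square integrable and equals $\sum_j\beta_jh_j(\langle e,v\rangle)$. Under $Q$, the polynomial $h_j(\langle e,v\rangle)$ is orthogonal to all polynomials of lower degree, and its inner product with $h_j(\langle e',v\rangle)$ is $\langle e,e'\rangle^j$.

Let $\Lambda$ be the orthogonal projection of $dP/dQ$ onto the polynomials of degree at most $D$ in $L^2(Q)$. With $e,e'$ independent and uniform,

$$\|\Lambda\|^2=\sum_{j_1+\dots+j_n\le D}\beta_{j_1}^2\cdots\beta_{j_n}^2\;\mathbb E\langle e,e'\rangle^{j_1+\dots+j_n}.$$

The odd moments of $\langle e,e'\rangle$ vanish. For even $l\le D$, the $l$-th moment is

$$\frac{(l-1)!!}{d(d+2)\cdots(d+l-2)}\le(D/d)^{l/2}.$$

Hence

$$\|\Lambda\|^2\le\Big(1+\sum_{j>J}\beta_j^2(D/d)^{j/2}\Big)^n\le\exp\Big(O(d^{3/2})\sum_{j>J}\big(9T^2\sqrt{D/d}\big)^j\Big).$$

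The last sum is $O(d^{-2})$ in case (a), where $T^2\sqrt{D/d}=d^{-\delta}$, and it is $O(d^{-8/5})$ in case (b). So $\|\Lambda-1\|^2=\|\Lambda\|^2-1=o(1)$. Finally,

$$\mathbb E_PG-\mathbb E_QG=\mathbb E_Q\big[(\Lambda-1)(G-\mathbb E_QG)\big],$$

and the Cauchy–Schwarz inequality completes the proof. ∎

## 8 Concluding Remarks

Theorems 2 and 4 agree on the factor $(d/k)^{1/4}$, up to arbitrarily small powers of $d$, with the degree $D$ in the role of $k$. The main open problem is to prove the lower bound for all algorithms under a standard complexity assumption.

Our majority algorithm is quadratic in $n$ because it probes towards every voter. We do not know whether the same factor can be reached in time near-linear in $n$ and polynomial in $d$, or whether the logarithms in Theorems 2 and 3 can be removed.

Finally, Gudmundsson and Wong [7] also consider other metrics. In $\mathcal L_\infty$, the coordinate-wise median already lies inside the yolk. The best factor for the $\mathcal L_1$ yolk remains open.

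## References

[1] S. Agmon. The relaxation method for linear inequalities. *Canadian J. Math.* 6, 1954. See also T. Motzkin and I. Schoenberg, same title and volume.

[2] J. Bartholdi, L. Narasimhan and C. Tovey. Recognizing majority-rule equilibrium in spatial voting games. *Social Choice and Welfare* 8, 1991.

[3] D. Black. On the rationale of group decision-making. *J. Political Economy* 56, 1948.

[4] T. Chan, S. Har-Peled and M. Jones. Optimal algorithms for geometric centers and depth. *SIAM J. Computing* 51, 2022.

[5] I. Diakonikolas, D. Kane and A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. *FOCS*, 2017.

[6] A. Downs. An economic theory of political action in a democracy. *J. Political Economy* 65, 1957.

[7] J. Gudmundsson and S. Wong. Computing the yolk in spatial voting games without computing median lines. *AAAI*, 2019.

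[8] S. Hopkins. Mean estimation with sub-Gaussian rates in polynomial time. *Annals of Statistics* 48, 2020.

[9] S. Hopkins, J. Li and F. Zhang. Robust and heavy-tailed mean estimation made simple, via regret minimization. *NeurIPS*, 2020.

[10] S. Hopkins and S. Tiegel. Algorithms with polynomially-improved approximation factors for the $2\to q$ norm, and applications. arXiv:2605.25303, 2026.

[11] H. Jia and A. Vijayaraghavan. Low-degree method fails to predict robust subspace recovery. arXiv:2603.02594, 2026.

[12] D. Koehler. The size of the yolk: computations for odd and even-numbered committees. *Social Choice and Welfare* 7, 1990.

[13] D. Kunisky, A. Wein and A. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636, 2019.

[14] R. McKelvey. Covering, dominance, and institution-free properties of social choice. *American J. Political Science* 30, 1986.

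[15] G. Novikov, D. Steurer and S. Tiegel. Robust mean estimation without moments for symmetric distributions. arXiv:2302.10844, 2023.

[16] C. Plott. A notion of equilibrium and its possibility under majority rule. *American Economic Review* 57, 1967.

[17] C. Tovey. A polynomial-time algorithm for computing the yolk in fixed dimension. *Mathematical Programming* 57, 1992.

[18] D. Tyler. A distribution-free M-estimator of multivariate scatter. *Annals of Statistics* 15, 1987.

[19] V. Vapnik and A. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. *Theory of Probability and Its Applications* 16, 1971.
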